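# Dual towers of groups, their critical groups, and a counterexample to the Miller–Reiner conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Gaetz computed the critical group of the permutation representation in a differential tower of groups, assuming the Miller–Reiner conjecture for the associated poset. We remove this assumption, drop multiplicity-freeness, and determine the critical group attached to every balanced word in induction and restriction. The main step is a proof of Gaetz's conjecture that every dual tower of groups is a tower of wreath products. We also settle the final conjecture of Agarwal and Gaetz, which holds outside one explicit infinite family. Finally, we show that the Miller–Reiner conjecture is false for general differential posets.

## 1. Introduction

Let $R(G)$ be the ring of virtual complex characters of a finite group $G$. For a representation $V$, put
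$$Q(V)=R(G)/(\dim V-[V]).$$
If $V$ is faithful, then $Q(V)\cong\mathbb Z\oplus K(V)$, where the finite group $K(V)$ is the *critical group* of Benkart, Klivans and Reiner [BKR]. Write $\gamma(A)$ for the least number of generators of an abelian group $A$. The Smith form of multiplication by $\dim V-[V]$ has $\operatorname{rank}R(G)-\gamma(Q(V))$ entries equal to $1$.

An *$r$-dual tower* is an infinite chain of finite groups $1=G_0\le G_1\le\cdots$ such that induction $U$ and restriction $D$ between consecutive groups satisfy
$$DU-UD=rI\quad\text{on every }R(G_n).$$
Here $r\ge1$, and $D=0$ on $R(G_0)$. The tower is *differential* if its branching rules are also multiplicity-free. Its branching graph is then an $r$-differential poset in the sense of Stanley [St]. The wreath products $H\wr S_n$ with $|H|=r$ form a dual tower. For abelian $H$ this tower is differential, and its poset is the power $Y^r$ of Young's lattice [O].

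Let $p_n$ be the number of conjugacy classes of $G_n$, with $p_n=0$ for $n<0$, and put $\delta_n=p_n-p_{n-1}$. Let $\pi_n$ be the permutation character of $G_n$ on $G_n/G_{n-1}$, with $\pi_0=0$. A word $w$ in $U,D$ is *balanced* if it has equally many of each letter. Applying it to the trivial representation of $G_n$ gives a representation $V(w)_n$.

### Previous results

Miller and Reiner [MR, Conjecture 1.1] conjectured that, on every rank of every differential poset, $UD+xI$ has a Smith normal form over $\mathbb Z[x]$. They proved this for the Fibonacci posets. Cai and Stanley [CS] proved it for $Y$. Shah [Sh] proved it for $Y^r$, and more generally under surjectivity and rank-growth hypotheses. He also reports an unpublished proof for $Y^r$ by Nie.

Extending Gaetz's computation for $S_n$ [G1], Agarwal and Gaetz [AG, Theorem 4.4] proved that
$$K(V(UD)_n)\cong\bigoplus_{s\ge2}\mathbb Z/q_s,\qquad q_s=\prod_{1\le j\le n,\ \delta_j\ge s}rj,\tag{1}$$
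for differential towers whose poset satisfies the Miller–Reiner conjecture. For other words they found the order and some subgroups. They counted the invariant factors for $H\wr S_n$ with $H$ abelian and nontrivial [AG, Theorem 5.1]. For $S_n$ they obtained this count in special cases, and bounds in general. They also conjectured a formula for $K(V(U^kD^k)_n)$ [AG, Conjecture 5.7].

Gaetz [G2] proved that $G_n\cong(\mathbb Z/r)\wr S_n$ in every $r$-dual tower when $r$ is $1$ or prime. He conjectured that for every $r$ the groups are wreath products $H\wr S_n$.

### New results

**Theorem A.** *For every $r\ge1$ and every $r$-dual tower, there are a group $H$ of order $r$ and isomorphisms $G_n\cong H\wr S_n$ compatible with the inclusions. If the tower is differential, then $H$ is abelian.*

This proves Gaetz's conjecture. For the next theorem, fix $n\ge0$ and put
$$a_s(x)=\prod_{0\le i\le n,\ \delta_{n-i}\ge s}(x-ri)\qquad(s\ge1).$$

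**Theorem B.** *In any $r$-dual tower, let $V$ be a representation of $G_n$ with character $f(\pi_n)$, where $f\in\mathbb Z[x]$. Put $F=f(x)-f(rn)$.*

*(a) We have $Q(V)\cong\bigoplus_{s\ge1}\mathbb Z[x]/(a_s,F)$. If $V$ is faithful, then*
$$K(V)\cong\mathbb Z[x]\Big/\Big(\frac{a_1}{x-rn},\frac{F}{x-rn}\Big)\ \oplus\ \bigoplus_{s\ge2}\mathbb Z[x]/(a_s,F).$$
*In particular, (1) holds in every dual tower, for all $n\ge 1$.*

*(b) Let $\ell$ be prime. For $\alpha\in\mathbb F_\ell$, let $\mu_\alpha$ be the multiplicity of $\alpha$ as a root of $F$ modulo $\ell$, with $\mu_\alpha=\infty$ if $F\equiv0$. Let $\sigma_\alpha$ be the sum of the $\mu_\alpha$ largest terms of the list*
$$(\delta_{n-i}:\ 0\le i\le n,\ ri\equiv\alpha \bmod \ell),$$
*taking all terms if there are fewer. Then $\dim_{\mathbb F_\ell}Q(V)/\ell Q(V)=\sum_\alpha\sigma_\alpha$. Hence $\gamma(Q(V))$ is the maximum of these sums over $\ell$.*

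*(c) If every $\mu_\alpha\le1$, then, over the $\ell$-adic integers,*
$$\mathbb Z_\ell\otimes Q(V)\cong\bigoplus_{\alpha\in\mathbb F_\ell}\ \bigoplus_{s\ge1}\ \mathbb Z_\ell\Big/\Big(\prod_{0\le i\le n,\ ri\equiv\alpha,\ \delta_{n-i}\ge s}F(ri)\Big).$$

Theorem B applies to every $V(w)_n$ and to direct sums of these. For a word of length $2k$, the polynomial $F$ is monic of degree $k$. Each summand in (a) is then the cokernel of an explicit matrix of size at most $k$. Part (b) gives the exact number of invariant factors for every word, including the case $r=1$.

**Theorem C.** *In any $r$-dual tower, let $1\le k\le n$ with $(r,n)\ne(1,1)$, and put $d=r^kn!/(n-k)!$. Let $e_1,\dots,e_h$ be the invariant factors greater than $1$ of $K(V(D^kU^k)_{n-k})$. Then*
$$K(V(U^kD^k)_n)\cong(\mathbb Z/d)^{\,p_n-2p_{n-k}+p_{n-2k}-\varepsilon}\ \oplus\ \bigoplus_{i=1}^h\mathbb Z/de_i.$$
*Here $\varepsilon=1$ if $r=1$, $n=2k$, and $k$ is odd or equal to $2$. Otherwise $\varepsilon=0$.*

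Conjecture 5.7 of [AG] is this formula with $\varepsilon=0$, for abelian $H$. The case $r\ge2$ was left open there. The case $r=1$ was announced without proof, and it needs the correction $\varepsilon$. For example, $(r,n,k)=(1,4,2)$ gives $\mathbb Z/12\oplus\mathbb Z/60$ rather than $(\mathbb Z/12)^2\oplus\mathbb Z/60$.

Our last theorem shows that the hypothesis in (1) could not have been removed by proving the Miller–Reiner conjecture in general.

**Theorem D.** *For every $m\ge2$ there is a $2m$-differential poset $P$ such that the cokernel of $U:\mathbb ZP_4\to\mathbb ZP_5$ has an element of order $m$, and $UD+xI$ on rank $5$ has no Smith normal form over $\mathbb Z[x]$.*

This also disproves the companion conjecture [MR, Conjecture 2.4] that up maps always have free cokernel. We do not decide these two conjectures for $r=2$ or for odd $r$.

## 2. Proof of Theorem A

Let $X_n=G_n/G_{n-1}$. The *level* of $g\in G_n$ is the least $m$ such that $g$ is conjugate in $G_n$ to an element of $G_m$. The *support* of a permutation is the set of points it moves.

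**Lemma 1.**

1. *We have $\pi_{n+1}|_{G_n}=\pi_n+r$. Hence $|X_n|=rn$ and $|G_n|=r^nn!$.*
2. *Two elements of $G_n$ that are conjugate in $G_{n+1}$ are conjugate in $G_n$.*
3. *An element of $G_n$ of level $m$ moves exactly $rm$ points of $X_n$. Its level does not depend on $n$, and $G_n$ acts faithfully on $X_n$.*
4. *The group $G_n$ has $n(r-1)$ elements of level $1$ and $\binom n2(2r^2-2r+1)$ elements of level $2$.*

*Proof.* (1) Apply $DU=UD+rI$ to the trivial character, and then evaluate at the identity.

(2) By Frobenius reciprocity, $U$ and $D$ are adjoint on complex class functions. Thus $DU=UD+rI$ is positive definite, so $D$ is surjective. The indicator function of each class of $G_n$ therefore extends to a class function on $G_{n+1}$.

(3) Conjugate the element to some $g\in G_m$. Minimality of $m$ gives $\pi_m(g)=0$, so $\pi_n(g)=r(n-m)$ by (1). Thus the level equals $n-\pi_n(g)/r$, which is independent of $n$ by (1). Only the identity has level $0$.

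(4) Let $N_m(n)$ count the elements of level $m$ in $G_n$. Count pairs consisting of such an element and one of its fixed points in $X_n$. This gives
$$r(n-m)N_m(n)=rn\,N_m(n-1),$$
so $N_m(n)=\binom nmN_m(m)$. Finally, $N_1(1)=r-1$ and $N_2(2)=2r^2-1-2(r-1)$. ∎

A *model* of $G_n$ is an isomorphism $G_n\cong H\wr S_n$, with $|H|=r$, under which $\pi_n$ is the character of the natural action on $H\times\{1,\dots,n\}$.

**Lemma 2.** *If $n>2r^2$, then $G_n$ has a model.*

*Proof.* Write $G=G_n$ and $X=X_n$. If $r=1$, then $G$ has order $n!$ and acts faithfully on $n$ points, so we are done. Assume $r\ge2$.

*Step 1: blocks.* By Lemma 1(4), each $\omega\in X$ is moved by exactly
$$n(r-1)-(n-1)(r-1)=r-1$$
elements of level $1$. Let $B(\omega)$ be the union of their supports. This set contains $\omega$, has fewer than $r^2$ points, and is invariant under the stabilizer $G_\omega$.

We claim that every $g\in G_\omega$ of level at most $2$ fixes $B(\omega)$ pointwise. By transitivity, a uniformly random $G$-conjugate of $g$ moves a given point with probability at most $2/n$. Since $2r^2/n<1$, some conjugate $g'$ fixes $B(\omega)$ pointwise. In particular $g'\in G_\omega$. By Lemma 1(2), $g$ and $g'$ are conjugate within $G_\omega$. As $G_\omega$ preserves $B(\omega)$, the claim follows.

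Consequently, if $y$ has level $1$ and $g$ has level at most $2$, then the support of $y$ is either contained in or disjoint from the support of $g$. So the supports of the level $1$ elements partition $X$ into blocks $B_1,\dots,B_n$ of size $r$, which $G$ permutes. The support of each level $2$ element is a union of two blocks.

*Step 2: interchanging blocks.* Let $H_i$ be the subgroup of elements supported in $B_i$. It has order $r$. For $i<j$, let $H_{ij}$ be the subgroup of elements supported in $B_i\cup B_j$.

An element of $H_{ij}$ fixing a point of $B_i$ has level at most $1$, so the stabilizer of that point in $H_{ij}$ is $H_j$. Hence $|H_{ij}|\le2r^2$, with equality exactly when $H_{ij}$ is transitive on $B_i\cup B_j$.

Each $H_{ij}$ has $2r-1$ elements of level at most $1$, and each level $2$ element lies in exactly one $H_{ij}$. Lemma 1(4) gives
$$\sum_{i<j}\bigl(|H_{ij}|-2r+1\bigr)=\binom n2(2r^2-2r+1).$$
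Thus every $H_{ij}$ has order $2r^2$, and so contains an element interchanging $B_i$ and $B_j$.

*Step 3: the wreath product.* Number the blocks so that the trivial coset lies in $B_n$. The subgroup generated by the $H_{ij}$ with $i<j<n$ fixes $B_n$ pointwise, so it lies in $G_{n-1}$. It induces $S_{n-1}$ on the remaining blocks, with kernel containing $H_1\times\cdots\times H_{n-1}$. Its order is therefore at least $r^{n-1}(n-1)!$, and it equals $G_{n-1}$.

So $G_{n-1}$ fixes exactly $r$ points of $X$. Equivalently, $H=N_G(G_{n-1})/G_{n-1}$ has order $r$. This group acts freely on $X$ from the right and commutes with $G$. Thus $G$ embeds in the automorphism group of a free $H$-set with $n$ orbits, which is $H\wr S_n$ in its natural action. The two groups have the same order. ∎

**Lemma 3.** *In any model of $G_n$ with $n\ge1$, the subgroup $G_{n-1}$ is the pointwise stabilizer of a block $H\times\{i\}$.*

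*Proof.* If $r=1$, the action on $X_n$ defines an automorphism of $S_n$ that preserves numbers of fixed points. It preserves transpositions and is therefore inner, which proves the lemma in this case.

Let $r\ge2$ and $J=G_{n-1}$. In the natural action, an element fixing one point of a block fixes the whole block. So the level $1$ elements are the nonidentity elements of the coordinate subgroups $H_1,\dots,H_n$. Since $J$ contains $(n-1)(r-1)$ of them,
$$\sum_{i=1}^n\bigl(r-|J\cap H_i|\bigr)=r-1.$$
By Lagrange's theorem each nonzero term is at least $r/2$. Thus exactly one term is nonzero, say the last. Then $J$ contains $H_1,\dots,H_{n-1}$ but not $H_n$. Conjugation permutes the $H_i$ as it permutes the blocks, so $J$ preserves the last block.

Suppose that $g\in J$ acts nontrivially on the last block. Then it has no fixed point there. For each $i<n$ whose block is fixed pointwise by $g$, multiply $g$ by a nonidentity element of $H_i$. The result is an element of $J$ with no fixed points, contradicting $\pi_n|_J\ge r$. So $J$ fixes the last block pointwise, and comparing orders finishes the proof. ∎

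Now choose $n>2r^2$ and a model of $G_n$. By Lemma 3, after renumbering the blocks, $G_{n-1}$ is the standard subgroup $H\wr S_{n-1}$. This identification is a model of $G_{n-1}$, because $\pi_{n-1}=\pi_n|_{G_{n-1}}-r$. Repeating the argument identifies the chain $G_0\le\cdots\le G_n$ with the standard chain of wreath products. In particular $H\cong G_1$.

For every $n$, the set of isomorphisms between these two chains is therefore finite and nonempty. König's lemma gives a compatible sequence of them. If restriction from $G_1$ to $G_0$ is multiplicity-free, then all irreducible representations of $H$ have dimension one, so $H$ is abelian. This proves Theorem A. ∎

## 3. Proof of Theorem B

By Theorem A, we may take $G_n=H\wr S_n$. Let $\kappa$ be the number of conjugacy classes of $H$.

Under the induction product, $\bigoplus_nR(G_n)$ is a polynomial ring over $\mathbb Z$ with $\kappa$ generators in each positive degree [Mac, Chapter I, Appendix B]. The map $U$ is multiplication by the regular character of $H$. That character contains the trivial character once, so it is nonzero modulo every prime. Hence $U$ is injective modulo every prime. We recover the following fact from [MR, §6]:
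$$U\text{ is injective with free cokernel, and its transpose }D\text{ is surjective over }\mathbb Z.\tag{2}$$

The same description gives
$$\sum_{j\ge0}(\delta_j-\delta_{j-1})q^j=(1-q)^{2-\kappa}\prod_{i\ge2}(1-q^i)^{-\kappa}.$$
So $\delta_0,\delta_1,\dots$ is nondecreasing if $r\ge2$. It is strictly increasing if $H$ is nonabelian, since then $\kappa\ge3$. If $r=1$, then $\delta_j$ counts partitions of $j$ with no part $1$. Increasing a largest part shows that
$$\delta_0=1,\qquad\delta_1=0,\qquad1=\delta_2\le\delta_3\le\cdots.\tag{3}$$

Make $R(G_n)$ a $\mathbb Z[x]$-module by letting $x$ act as $UD$. By the projection formula, this is multiplication by $\pi_n$.

An *invariant factor decomposition* of a $\mathbb Z[x]$-module is an isomorphism with $\bigoplus_{i=1}^h\mathbb Z[x]/(b_i)$, where $b_1\mid\cdots\mid b_h$ are monic and nonconstant. We use the following result.

**Shah's lifting theorem** [Sh, §4.2]. *Let $M,N$ be $\mathbb Z[x]$-modules that are free of finite rank over $\mathbb Z$. Let $U:M\to N$ and $D:N\to M$ be module maps such that $DU$ and $UD$ are multiplication by $x$. Assume that $D$ is surjective, $DU$ is injective, and $\operatorname{coker}U$ is free over $\mathbb Z$. Suppose $M$ has an invariant factor decomposition with polynomials $b_1\mid\cdots\mid b_h$, where $b_1(0)\ne\pm1$ and $\operatorname{rank}\ker D\ge h+1$. Then $N$ has an invariant factor decomposition.*

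**Proposition 4.** *In every dual tower, $R(G_n)\cong\bigoplus_{s\ge1}\mathbb Z[x]/(a_s)$.*

*Proof.* By Lemma 1(2), the classes of $G_n$ of level at most $j$ correspond bijectively to the classes of $G_j$. So $UD$ is diagonalizable over $\mathbb Q$, with eigenvalue $ri$ of multiplicity $\delta_{n-i}$. If an invariant factor decomposition exists, tensoring with $\mathbb Q$ shows that its polynomials are the nonconstant $a_s$. It remains to prove existence.

If $H$ is abelian, then $xI-UD$ has a Smith form over $\mathbb Z[x]$ by the theorem for $Y^r$ in [CS, Sh]. Its cokernel is the module $R(G_n)$, so a decomposition exists.

If $H$ is nonabelian, use induction on $n$, starting from $R(G_0)=\mathbb Z[x]/(x)$. Let $N=R(G_n)$, and let $M=R(G_{n-1})$ with $x$ acting as $DU=UD+rI$. By induction, $M$ has a decomposition with $h=\max_{j<n}\delta_j$ polynomials. All their roots are positive multiples of $r\ge2$, so $DU$ is injective and $b_1(0)\ne\pm1$. Also $\operatorname{rank}\ker D=\delta_n\ge h+1$. Together with (2), these are the hypotheses of the lifting theorem. ∎

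*Proof of Theorem B.* (a) We have $Q(V)=R(G_n)/F\cdot R(G_n)$, so Proposition 4 gives the first formula.

Since $\delta_0=1$, the polynomial $x-rn$ divides $a_1$ and no other $a_s$. It also divides $F$. Evaluation at $rn$ maps $\mathbb Z[x]/(a_1,F)$ onto $\mathbb Z$, with kernel isomorphic to
$$\mathbb Z[x]\big/\bigl(a_1/(x-rn),\,F/(x-rn)\bigr).$$
Splitting off this copy of $\mathbb Z$ gives the formula for $K(V)$. For $f=x$, the first summand vanishes and the others are $\mathbb Z/a_s(rn)=\mathbb Z/q_s$.

(b) Let $\nu_{\alpha,s}$ be the number of terms of the list for $\alpha$ that are at least $s$. This is the multiplicity of $\alpha$ as a root of $a_s$ modulo $\ell$. Hence
$$\dim\mathbb F_\ell[x]/(a_s,F)=\sum_\alpha\min(\mu_\alpha,\nu_{\alpha,s}).$$
Among the $\mu_\alpha$ largest terms of the list, exactly $\min(\mu_\alpha,\nu_{\alpha,s})$ are at least $s$. Summing this number over $s$ gives $\sigma_\alpha$.

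(c) Write $a_s=\prod_\alpha a_{s,\alpha}$, grouping the roots by residue modulo $\ell$. These factors are pairwise comaximal in $\mathbb Z_\ell[x]$. It therefore suffices to compute $A/FA$ for $A=\mathbb Z_\ell[x]/(a_{s,\alpha})$. This ring is zero or local, and a polynomial that does not vanish at $\alpha$ modulo $\ell$ is a unit in it.

If $\mu_\alpha=0$, then $A/FA=0$ and every $F(ri)$ with $ri\equiv\alpha$ is a unit. If $\mu_\alpha=1$, Hensel's lemma gives $F=(x-\theta)E$ with $\theta\in\mathbb Z_\ell$ and $E(\alpha)\not\equiv0$. Then $A/FA\cong\mathbb Z_\ell/(a_{s,\alpha}(\theta))$, and each factor $\theta-ri$ is a unit multiple of $F(ri)$. ∎

### Words

With $x=UD$, the defining relation gives
$$DU=x+r,\qquad Ux=(x-r)U,\qquad Dx=(x+r)D.$$
A nonempty balanced word contains an adjacent pair $UD$ or $DU$. Replace this pair by $x$ or $x+r$ and move it to the left. By induction, a balanced word $w$ of length $2k$ equals $f_w(x)$ for a monic $f_w\in\mathbb Z[x]$ of degree $k$. So $V(w)_n$ has character $f_w(\pi_n)$. In particular,
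$$U^kD^k=\prod_{i=0}^{k-1}(x-ri),\qquad D^kU^k=\prod_{i=1}^k(x+ri).\tag{4}$$

**Corollary 5.** *Let $w$ be balanced of length $2k\ge2$, and let $n\ge0$. If $r\ge2$, then $\gamma(Q(V(w)_n))=p_n-p_{n-k}$. If $r=1$ and $k\ne n$, then $\gamma(Q(V(w)_n))\le p_n-p_{n-k}$.*

*Proof.* For every prime, $\sum_\alpha\mu_\alpha\le k$. By Theorem B(b), $\gamma$ is at most the sum of the $k$ largest of $\delta_0,\dots,\delta_n$. In both cases this sum is $p_n-p_{n-k}$, by monotonicity or by (3).

If $r\ge2$, choose $\ell\mid r$. Then $F\equiv x^k$ and every $ri\equiv0$ modulo $\ell$, so the bound is attained. ∎

The first assertion extends [AG, Theorem 5.1] to all dual towers with $r\ge2$.

**Example.** Suppose $F=(x-u)(x-v)$ with distinct integers $u,v$. In the basis $1,x-u$ of $\mathbb Z[x]/(F)$, multiplication by a polynomial $a$ is triangular. Its diagonal entries are $a(u)$ and $a(v)$, and its off-diagonal entry is $(a(u)-a(v))/(u-v)$.

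For $S_7$ and $w=(UD)^2$ we have $F=x^2-49$ and $(\delta_7,\dots,\delta_0)=(4,4,2,2,1,1,0,1)$. Theorem B gives
$$K(V(w)_7)\cong\mathbb Z/665280\oplus\mathbb Z/60\oplus\mathbb Z/70560\oplus(\mathbb Z/2352)^2.$$
All five orders are even, so the Smith form has $15-1-5=9$ ones. This agrees with the computation in [AG, Example 5.4].

## 4. Proof of Theorem C

Put $m=n-k$, $M=R(G_m)$, $N=R(G_n)$ and $b=p_n-p_m$. By (4), both representations in the theorem have dimension $d$. Their characters take the value $d$ only at the identity, so both are faithful. Their groups $Q(\cdot)$ are
$$Q=N/(d-U^kD^k)N,\qquad Q'=M/(d-D^kU^k)M.$$

**Relating $Q$ to $Q'$.** By (2), $U^kD^kN=U^kM$ is a direct summand of $N$ of rank $p_m$. Hence $Q/dQ\cong(\mathbb Z/d)^b$, and $U^k$ induces a surjection $M\to dQ$.

Its kernel is $(d-D^kU^k)M$. One inclusion is immediate. For the other, suppose $U^kz=(d-U^kD^k)y$. Then $dy\in U^kM$, so $y=U^kz'$ for some $z'\in M$. Injectivity of $U^k$ gives $z=(d-D^kU^k)z'$. Thus $dQ\cong Q'$.

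Corollary 5 gives $\gamma(Q)\le b$, except possibly when $r=1$ and $k=n$. In that case $G_1=G_0$ and $n\ge2$, so we may apply the corollary with $n-1$ in place of $k$ and obtain the same bound.

We can therefore write $Q\cong\bigoplus_{i=1}^b\mathbb Z/s_i$ with $s_1\mid\cdots\mid s_b=0$. Since $Q/dQ\cong(\mathbb Z/d)^b$, each $s_i$ is divisible by $d$. Then
$$Q'\cong dQ\cong\bigoplus_{i=1}^b\mathbb Z/(s_i/d).$$
So exactly $b-\gamma(Q')$ of the $s_i$ equal $d$, and the rest are $de_1,\dots,de_h,0$. It remains to prove
$$\gamma(Q')=p_m-p_{m-k}+\varepsilon.\tag{5}$$
For $r\ge2$ this is Corollary 5.

**The case $r=1$.** If $k=m=1$, then $Q'=\mathbb Z$ and (5) holds. Exclude this case from now on.

Write $(x)_i=x(x-1)\cdots(x-i+1)$. By (4) and Vandermonde's identity, $Q'=M/FM$, where
$$F=\sum_{i=0}^k\binom ki\frac{k!}{i!}(x)_i-d.$$
If $k\ge2$, choose a prime $\ell\mid k$, and note that $k!\mid d$. If $k=1$, then $F=x-m$ with $m\ge2$, and we choose $\ell\mid m$. In both cases $F\equiv(x)_k=U^kD^k$ modulo $\ell$. This operator has rank at most $p_{m-k}$ on $M/\ell M$, so
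$$\gamma(Q')\ge p_m-p_{m-k}.$$
If $k\ne m$, Corollary 5 gives equality.

Finally let $k=m\ge2$. Then $\gamma(Q')$ is $p_k-1$ or $p_k$. The larger value occurs exactly when $F$ annihilates $M/\ell M$ for some prime $\ell$. By Proposition 4 and (3), the annihilator of $M/\ell M$ in $\mathbb F_\ell[x]$ is generated by
$$a_1=(x-k)(x)_{k-1}=(x)_k-(x)_{k-1}.$$
Both $F$ and $a_1$ are monic of degree $k$, and the $(x)_i$ form a basis of $\mathbb Z[x]$. So the larger value occurs exactly when some prime divides all the coefficients in
$$F-a_1=(k^2+1)(x)_{k-1}+\sum_{i=1}^{k-2}\binom ki\frac{k!}{i!}(x)_i+(k!-d).$$

For $k=2$ this polynomial is $5x-10$, and $\ell=5$ works. For $k\ge3$, the coefficient of $(x)_{k-2}$ is $k^2(k-1)^2/2$. A prime dividing both this number and $k^2+1$ divides $k-1$. It therefore equals $2$, and $k$ is odd. Conversely, for odd $k\ge3$ all the displayed coefficients are even. This proves (5) and Theorem C. ∎

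## 5. Proof of Theorem D

An *$r$-differential poset* is a graded poset with a least element and finite ranks $P_n$, satisfying two conditions:

- An element with $j$ lower covers has $j+r$ upper covers.
- Two distinct elements have equally many common upper covers and common lower covers.

A *partial* $r$-differential poset of rank $n$ stops at rank $n$ and satisfies these conditions below rank $n$. In this section $U$ and $D$ send an element to the sum of its upper and lower covers, and $p_n=|P_n|$. By [St, Theorem 4.1], $UD$ on rank $n$ is diagonalizable over $\mathbb Q$, with eigenvalue $ri$ of multiplicity $\delta_{n-i}$. Since $DU=UD+rI$, the map $U$ is injective.

### Adding a rank

We use a variant of Wagner's reflection construction [St, §6]. Modifying lower-cover sets while preserving point and pair counts is also the method of [DDSWY], which concerns rank sizes.

Let $P$ be partial of rank $n$. For $z\in P_{n-1}$, let $N(z)$ be its set of upper covers. Choose a family $\mathcal L_z$ of nonempty subsets of $N(z)$, called *lines*, that covers $N(z)$ and has exactly one line through any two distinct points. Suppose $y\in N(z)$ lies on $1+c_z(y)$ lines of $\mathcal L_z$. Define the *cost* of $y\in P_n$ to be
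$$c(y)=\sum_{z\lessdot y}c_z(y).$$

If all costs are at most $r$, form $P_{n+1}$ as follows.

- For each $z$ and each line of $\mathcal L_z$, add an element covering exactly the points of that line.
- For each $y\in P_n$, add $r-c(y)$ *extra* elements covering only $y$.

An element $y$ with $j$ lower covers now has $j+c(y)+(r-c(y))=j+r$ upper covers. Two distinct elements of $P_n$ have one common upper cover for each common lower cover. So the result is partial of rank $n+1$.

The *trivial* choice $\mathcal L_z=\{N(z)\}$ contributes no cost. Making this choice for every $z$ is Wagner's construction, and iterating it extends any partial poset to a differential poset.

### The construction

Let $r=2m$ with $m\ge2$, and start with ranks $0$ through $3$ of $Y^r$. Put
$$z=((1),(1),\varnothing,\dots,\varnothing),\qquad T=N(z).$$
Then $|T|=r+2$, and each $t\in T$ has two or three lower covers.

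**Rank 4.** Let $\mathcal L_z$ consist of all two-element subsets of $T$, and make the trivial choice elsewhere. Elements of $T$ have cost $r$, and all other costs are zero. Call the new elements coming from $\mathcal L_z$ *edges*.

As $Y^r$ is a lattice, two distinct elements of $T$ have only one common lower cover. Their edge is therefore their only common upper cover. Hence every element of $P_4$ covers at most two elements of $T$.

The complete graph on $T$ has $2m+2$ vertices, so it decomposes into $2m+1$ perfect matchings. Give weight $+1$ to the edges of $m$ matchings, and weight $-1$ to the edges of $m$ others. Give weight $0$ to every other element of $P_4$. Let $v\in\mathbb ZP_4$ be the resulting vector.

**Rank 5.** For $t\in T$, the set $N(t)$ has $2m+2$ or $2m+3$ elements. It consists of a set $A=\{\alpha_i\}$ of weight $+1$ and a set $B=\{\beta_i\}$ of weight $-1$, both indexed by $\mathbb Z/m$, together with two or three elements of weight zero.

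Introduce symbols $Z=\{\zeta_i:i\in\mathbb Z/m\}$ and $\infty$. Since $m+1\ge3$, we may identify the elements of weight zero with distinct members of $Z\cup\{\infty\}$. Consider the sets
$$\{\alpha_i,\beta_j,\zeta_{i+j}\}\quad(i,j\in\mathbb Z/m),\qquad A\cup\{\infty\},\qquad B\cup\{\infty\},\qquad Z\cup\{\infty\}.$$
Any two distinct symbols lie in exactly one of them. The symbol $\infty$ lies in three of the sets, and every other symbol lies in $m+1$.

Let $\mathcal L_t$ be the family of nonempty intersections of these sets with $N(t)$. Then $c_t(y)\le m$ for every $y\in N(t)$, with equality when $y$ has nonzero weight. Make the trivial choice for the elements of $P_3\setminus T$.

Every element of $P_4$ has cost at most $2m=r$, so we can form $P_5$. Extend the result to a differential poset $P$ by Wagner's construction.

### Torsion

An edge $\{t,t'\}$ of nonzero weight has cost exactly $r$, so it has no extra covers. All its upper covers come from lines of $\mathcal L_t$ or $\mathcal L_{t'}$. The weights on each such line sum to $0$, $m$ or $-m$. Therefore
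$$Uv=mu\qquad\text{for some }u\in\mathbb ZP_5.\tag{6}$$
Since $U$ is injective and $v$ has an entry equal to $1$, the class of $u$ in $\operatorname{coker}U$ has order exactly $m$.

### No Smith form exists

We first show that $\delta_5$ is the largest of $\delta_0,\dots,\delta_5$. At most $(r+2)(r+3)$ elements of $P_4$ cover an element of $T$. Counting tuples of partitions with at most two nonempty components gives $p_3\ge3r+2r(r-1)$. So the extra elements above $P_3\setminus T$ number
$$r(p_3-r-2)\ge2r(r^2-1)\ge(r+2)(r+3),$$
where we used $r\ge4$.

Thus at least half the elements of $P_4$ cover nothing in $T$. Each of these has cost zero, and hence has $r\ge4$ extra covers. It follows that $p_5\ge2p_4$. Consequently $\delta_5\ge p_4\ge\delta_j$ for all $j\le4$.

Suppose that $UD+xI$ on rank $5$ had a Smith form over $\mathbb Z[x]$. Its determinant is monic, so the diagonal entries are, up to sign, the monic Smith entries over $\mathbb Q[x]$. The operator $UD$ is diagonalizable with largest eigenvalue multiplicity $\delta_5$. Hence exactly $p_5-\delta_5=p_4$ of these entries are $\pm1$. Setting $x=0$ shows that $UD$ has rank at least $p_4$ modulo every prime.

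But for a prime $\ell\mid m$, equation (6) shows that $U:\mathbb F_\ell P_4\to\mathbb F_\ell P_5$ is not injective. So $UD$ has rank less than $p_4$ modulo $\ell$. This contradiction proves Theorem D. ∎

## References

Statement numbers for [AG], [MR] and [Sh] follow the arXiv versions.

[AG] A. Agarwal and C. Gaetz, *Differential posets and restriction in critical groups*, Algebr. Comb. 2 (2019), 1311–1327. arXiv:1710.08253.

[BKR] G. Benkart, C. Klivans and V. Reiner, *Chip firing on Dynkin diagrams and McKay quivers*, Math. Z. 290 (2018), 615–648.

[CS] T. W. Cai and R. P. Stanley, *The Smith normal form of a matrix associated with Young's lattice*, Proc. Amer. Math. Soc. 143 (2015), 4695–4703.

[DDSWY] X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, *An explicit counterexample to Stanley's rankwise lower-bound conjecture for differential posets*, arXiv:2607.22988 (2026).

[G1] C. Gaetz, *Critical groups of group representations*, Linear Algebra Appl. 508 (2016), 91–99.

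[G2] C. Gaetz, *Dual graded graphs and Bratteli diagrams of towers of groups*, Electron. J. Combin. 26(1) (2019), P1.25. arXiv:1803.11168.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[MR] A. Miller and V. Reiner, *Differential posets and Smith normal forms*, Order 26 (2009), 197–228. arXiv:0811.1983.

[O] S. Okada, *Wreath products by the symmetric groups and product posets of Young's lattices*, J. Combin. Theory Ser. A 55 (1990), 14–32.

[Sh] S. W. A. Shah, *Smith normal form of matrices associated with differential posets*, Algebr. Comb. 7 (2024), 1887–1899. arXiv:1510.00588.

[St] R. P. Stanley, *Differential posets*, J. Amer. Math. Soc. 1 (1988), 919–961.
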